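\documentclass[reqno,twoside,11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cc}{\mathrm{curl}\,\mathrm{curl}\,}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[The Monge-Amp\`ere system by a single fixed point]
{The Monge-Amp\`ere system in dimension two: flexibility by a single fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that strict subsolutions of the
two-dimensional Monge-Amp\`ere system, in its von K\'arm\'an form with
right hand side of class $\C^\beta$, are uniform limits of
$\C^{1,\alpha}$ solutions. The exponent $\alpha\leq\beta/2$ can be any
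number below $1/3$ in codimension $k=1$, and any number below $1$ in
codimension $k\geq 2$. This recovers flexibility theorems of Lewicka,
Cao-Hirsch-Inauen and Inauen-Lewicka, and adds the endpoint
$\alpha=\beta/2$. The solution is obtained from one lacunary series of
corrugations, whose amplitudes are found by Schauder's fixed point theorem.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the flexibility of the Monge-Amp\`ere
system on a planar domain $\omega$, in any codimension $k\geq 1$:
\begin{equation}\label{MA}
\mathfrak{Det}\,\nabla^2 v = \langle\partial_{11}v,\partial_{22}v\rangle-|\partial_{12}v|^2=f
\qquad\mbox{for }\; v:\omega\to\R^k.
\end{equation}
Write $\cc E=\partial_{22}E_{11}-2\partial_{12}E_{12}+\partial_{11}E_{22}$.
The left hand side of (\ref{MA}) equals
$-\cc\big(\frac12(\nabla v)^T\nabla v\big)$, and this expression defines
weak solutions of class $\C^1$. As $\cc$ vanishes on symmetric
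gradients, one obtains such solutions by choosing $A$ with $-\cc A=f$
and solving the von K\'arm\'an system:
\begin{equation}\label{VK}
\frac12(\nabla v)^T\nabla v+\sym\nabla w=A
\qquad\mbox{for }\; v:\omega\to\R^k,\quad w:\omega\to\R^2.
\end{equation}
This is the small slope analogue of the isometric immersion problem
studied by Nash \cite{Nash} and Kuiper \cite{Kuiper}.

\medskip

\noindent For $k=1$, flexibility in $\C^{1,\alpha}$ was proved for
$\alpha<1/7$ by Lewicka and Pakzad \cite{LP}, for $\alpha<1/5$ by Cao and
Sz\'ekelyhidi \cite{CS}, and for $\alpha<1/3$ by Cao, Hirsch and Inauen
\cite{CHI}. General codimension was treated by Lewicka in
\cite{L1, L2, L3}. Her result \cite[Theorem 1.1]{L3} gives, for
$A\in\C^{0,\beta}$, the range:
\begin{equation}\label{old}
\alpha<\min\Big\{\frac\beta2,\frac{2^k-1}{2^{k+1}-1}\Big\}\;\mbox{ for all } k,
\qquad \alpha<\min\Big\{\frac\beta2,1\Big\}\;\mbox{ for } k\geq 4.
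\end{equation}
Inauen and Lewicka then reached the threshold $1-1/\sqrt5$ for $k=3$ in
\cite{IL3}, and the threshold $1$ for $k=2$ in \cite{IL2}. The latter
result is extended to higher dimensions in \cite{CHIL}, and a recent
account of the subject is in \cite{IL26}. The proofs in
\cite{CHI, L3, IL2} construct a ``stage'' by inner iterations, whose
length and whose number of controlled derivatives are unbounded as
$\alpha$ approaches its threshold. The stages are then repeated in a
Nash-Kuiper scheme.

\medskip

\noindent We prove the following statement by one argument for all $k$.
It uses no stages and controls only four derivatives, whatever the value
of $\alpha$. Here $\C^\beta$ stands for $\C^{0,\beta}$ when $\beta\leq 1$
and for $\C^{1,\beta-1}$ when $1<\beta\leq 2$.

\begin{theorem}\label{th_main}
Let $\omega\subset\R^2$ be open and bounded, $k\geq 1$ and $\beta\in(0,2]$. Let
$v\in\C^1(\bar\omega,\R^k)$, $w\in\C^1(\bar\omega,\R^2)$ and
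$A\in\C^\beta(\bar\omega,\R^{2\times2}_\sym)$ be such that the defect:
$$\mathcal{D}=A-\Big(\frac12(\nabla v)^T\nabla v+\sym\nabla w\Big)$$
is positive definite on $\bar\omega$. Suppose that $\alpha\leq\beta/2$ and:
\begin{equation}\label{range}
0<\alpha<\frac13\;\mbox{ if } k=1,\qquad\quad 0<\alpha<1\;\mbox{ if } k\geq 2.
\end{equation}
Then for each $\epsilon>0$ the system (\ref{VK}) has a solution
$\tilde v\in\C^{1,\alpha}(\bar\omega,\R^k)$,
$\tilde w\in\C^{1,\alpha}(\bar\omega,\R^2)$ on $\bar\omega$, with
$\|\tilde v-v\|_0\leq\epsilon$ and $\|\tilde w-w\|_0\leq\epsilon$.
\end{theorem}

\noindent This range contains (\ref{old}) and the range in \cite{IL2}.
Both require $\alpha<\beta/2$, and we have not found the endpoint
$\alpha=\beta/2$ in the literature. The usual density statement follows:

\begin{corollary}\label{cor_MA}
Let $\omega\subset\R^2$ be open and bounded, $f\in L^\infty(\omega)$, and
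let $k,\alpha$ satisfy (\ref{range}). Then the weak solutions to
(\ref{MA}) of class $\C^{1,\alpha}(\bar\omega,\R^k)$ form a dense subset of
$\C^0(\bar\omega,\R^k)$.
\end{corollary}

\noindent The core of the proof is a statement on the torus
$\T^2=\R^2/(2\pi\mathbb{Z})^2$, which removes a small defect exactly. The
seminorm $[\,\cdot\,]_{s}$ is the H\"older-Zygmund seminorm defined in (\ref{norms}).

\begin{theorem}\label{th_torus}
Let $k,\alpha$ satisfy (\ref{range}) and let $p\geq 1$. For every integer
$\sigma\geq\sigma_0(k,\alpha,p)$ the following is true. If
$v\in\C^\infty(\T^2,\R^k)$ and $D\in\C^0(\T^2,\R^{2\times2}_\sym)$ obey:
\begin{equation}\label{assu}
\|D\|_0\leq\sigma^{-6},\qquad [D]_{2\alpha}+\|v\|_4\leq\sigma^p,
\end{equation}
then there is $u\in\C^{1,\alpha}(\T^2,\R^k)$ with
$\|u\|_0\leq C\sigma^{-p-1}$, $\|\nabla u\|_0\leq C\sigma^{-\alpha}$ and:
\begin{equation}\label{goal}
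\cc\Big(\frac12(\nabla u)^T\nabla u-\sum_{j=1}^k u^j\nabla^2v^j-D\Big)=0.
\end{equation}
The constant $C$ depends only on $k$ and $\alpha$.
\end{theorem}

\noindent We take for $u$ a Weierstrass-type series of waves with
frequencies $\lambda_n$ in geometric progression, oscillating alternately
in $x_1$ and in $x_2$. The squared amplitudes carry the dyadic-type pieces
of one scalar unknown $\phi\in\C^{2\alpha}$. Up to a symmetric gradient,
the series produces $\phi\,\Id_2$ plus an error that is smaller than the
bound imposed on $\phi$, \emph{in the same norm}. A fixed point then
determines $\phi$. Parallel waves interact weakly for every $\alpha<1$, by
the identity in Lemma \ref{lem_waves}. Perpendicular waves interact only
when $k=1$, and they alone cause the restriction $\alpha<1/3$.

\smallskip

\noindent Several ingredients come from earlier work. The reduction of a
matrix field to a multiple of $\Id_2$ is from \cite{CS}. Absorbing errors
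into the amplitudes is K\"all\'en's idea \cite{Kallen}. Passing a rank-one
error to the next, perpendicular corrugation is from \cite{CHI}. Reserving
one component of $v$ for each direction is the mechanism of \cite{IL2},
where it is combined with the integration by parts of \cite{CHI2}. Lemma
\ref{lem_waves} is a closed form of two such integrations. Its diagonal
case corresponds to the step identity in \cite{IL2}, and its proof uses a
bilinear derivative of Hirota's type \cite{Hirota}. The plan of running a
construction on the frequency pieces of an unknown datum, and closing it
by a topological fixed point, follows H\"ormander's proof of the
Nash-Moser theorem \cite{Hor}. Our contribution is to set up the problem
so that these ideas act on all scales at once. In particular, the loss of
derivatives that prevents a fixed point argument at a single scale in
\cite{CHI} does not occur: each wave sees only a smoothed piece of $\phi$,
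and the higher frequencies are left to later waves.

\smallskip

\noindent Section \ref{sec_prep} contains three elementary lemmas, and
Theorem \ref{th_torus} is proved in section \ref{sec_torus}. In section
\ref{sec_final} we make the defect small by finitely many classical
corrugations, and deduce Theorem \ref{th_main} and Corollary \ref{cor_MA}.

\subsection{Notation}
As in \cite{L3}, the classes $\C^m$ and $\C^{m,\gamma}$ on $\bar\omega$
consist of restrictions of functions of the same class on $\R^2$, and
$\|\cdot\|_m$ is the $\C^m$ norm. For real or complex vectors we put
$\xi\odot\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$. For continuous $f$ on
$\T^2$, $s\in(0,2)$ and $\lambda\geq 1$, let:
\begin{equation}\label{norms}
[f]_s=\sup_{x,\;h\neq0}\frac{|f(x+h)+f(x-h)-2f(x)|}{|h|^s},\qquad
|f|_\lambda=\sum_{j=0}^2\lambda^{-j}\|\nabla^jf\|_0.
\end{equation}
Then $|fg|_\lambda\leq C|f|_\lambda|g|_\lambda$, and
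$[f]_s\leq C\|f\|_{\C^\beta}$ for $s\leq\beta$. When $s<1$, the condition
$[f]_s<\infty$ is equivalent to $f\in\C^{0,s}$ \cite[Chapter V, \S4]{Stein}.
The operator $\Delta^{-1}$ multiplies the Fourier coefficient at
$\xi\neq0$ by $-|\xi|^{-2}$ and removes the mean.

For symmetric matrix fields on $\T^2$, we write $E\simeq F$ if
$\cc(E-F)=0$ in the sense of distributions. This relation is linear and
survives uniform limits. Constants and symmetric gradients are $\simeq0$.
In particular, for smooth scalar functions:
\begin{equation}\label{ibp}
\nabla U\odot\nabla V=\sym\nabla(U\nabla V)-U\nabla^2V\simeq-U\nabla^2V.
\end{equation}

\section{Preparatory statements}\label{sec_prep}

We smooth functions with the heat semigroup $P_t=e^{t\Delta}$, which is
the convolution with a Gaussian $G_t$ on $\R^2$. For $j\geq1$ we have:
\begin{equation}\label{heat}
\|\nabla^jP_tf\|_0\leq C_j\,t^{-j/2}e^{-t/2}\|f\|_0,
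\end{equation}
by differentiating $G_t$ when $t\leq1$, and by the Fourier series when
$t\geq1$. The first lemma records three standard facts, with the
dependence on parameters that we need.

\begin{lemma}\label{lem_holder}
Let $s\in(0,2)$, $\Lambda\geq2$, and put $\|f\|_*=\|f\|_0+\Lambda^{-s}[f]_s$.
With constants $C$ depending only on $s$, we have:
\begin{itemize}
\item[(i)] $\|P_tf-f\|_0\leq Ct^{s/2}[f]_s$, and
$\|\nabla^jP_tf\|_0\leq Ct^{(s-j)/2}[f]_s$ for $j=2,3,4$.
\item[(ii)] If $[f]_s<\infty$, then $\partial_{jl}\Delta^{-1}f$ is continuous and
$\|\partial_{jl}\Delta^{-1}f\|_*\leq C(\log\Lambda)\|f\|_*$.
\item[(iii)] If $\sigma\geq2$, $\lambda_n=\Lambda\sigma^n$ and
$|f_n|_{\lambda_n}\leq\sigma^{-sn}$ for all $n\geq1$, then $\|\sum_nf_n\|_*\leq C$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The kernels $G_t$ and $\nabla^2G_t$ are even, with integrals $1$ and
$0$. Thus $P_tf-f$ and $\nabla^2P_tf$ are obtained by integrating
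$\frac12\big(f(x+h)+f(x-h)-2f(x)\big)$ against these kernels, which gives the
first bound and the case $j=2$. For $j=3,4$, write $P_t=P_{t/2}P_{t/2}$
and use (\ref{heat}).

(ii) We have $\partial_{jl}\Delta^{-1}f=-\int_0^\infty\partial_{jl}P_tf\,\mathrm{d}t$.
Using (i) for $t\leq\Lambda^{-2}$ and (\ref{heat}) for larger $t$, we see
that the integral converges uniformly and is bounded by
$C\Lambda^{-s}[f]_s+C(\log\Lambda)\|f\|_0$. By (i) with $j=2$ and $j=4$, its
second difference with step $h$ is at most:
$$C[f]_s\int_0^\infty\min\big\{t^{s/2-1},\,|h|^2t^{s/2-2}\big\}\,\mathrm{d}t\leq C[f]_s|h|^s.$$

(iii) The uniform bound is clear. The second difference of $f_n$ is at most
$C\Lambda^s\min\{\lambda_n^{-s},\lambda_n^{2-s}|h|^2\}$. Summing the first
bound over $\lambda_n|h|\geq1$ and the second over the remaining $n$, we get
two geometric series, each bounded by $C\Lambda^s|h|^s$.
\end{proof}

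\noindent The next lemma allows us to work modulo $\simeq$ throughout, and
to construct $\tilde w$ only at the end. Part (i) is the periodic version
of the decomposition in \cite{CS}.

\begin{lemma}\label{lem_sym}
Let $T=\Delta^{-1}\cc$.
\begin{itemize}
\item[(i)] Every $E\in\C^0(\T^2,\R^{2\times2}_\sym)$ satisfies $E\simeq(TE)\,\Id_2$.
\item[(ii)] If $F\in\C^{0,\alpha}(\T^2,\R^{2\times2}_\sym)$ with $\alpha\in(0,1)$
and $F\simeq0$, then $F=\sym\nabla z$ for some $z:\R^2\to\R^2$ with
$\nabla z\in\C^{0,\alpha}$ and $|z(x)|\leq C(1+|x|)\|F\|_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from $\cc(\phi\,\Id_2)=\Delta\phi$. In (ii), the mean
$\bar F$ is the symmetric gradient of $x\mapsto\bar Fx$, so we may assume
that $\bar F=0$. The hypothesis reads
$\langle\hat F(\xi)\xi^\perp,\xi^\perp\rangle=0$. Hence
$\hat F(\xi)=i\xi\odot\hat z(\xi)$ for some vectors $\hat z(\xi)$, $\xi\neq0$.
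Taking the divergence and the trace gives
$z=\Delta^{-1}(2\,\mathrm{div}\,F-\nabla\,\mathrm{tr}\,F)$. Now
$\nabla z\in\C^{0,\alpha}$ by Lemma \ref{lem_holder} (ii) with $s=\alpha$, and
$\|z\|_0\leq C\int_0^\infty\|\nabla P_tF\|_0\,\mathrm{d}t\leq C\|F\|_0$ by (\ref{heat}).
\end{proof}

\noindent The last lemma says that, modulo $\simeq$, the interaction of two
parallel waves puts two derivatives on their amplitudes.

\begin{lemma}\label{lem_waves}
Let $U=a\,e^{i\lambda x_j}$ and $V=b\,e^{i\mu x_j}$, where
$a,b\in\C^\infty(\T^2)$, $j\in\{1,2\}$, and $\lambda,\mu$ are integers with
$\lambda+\mu\neq0$. Then:
\begin{equation}\label{waves}
\nabla U\odot\nabla V\simeq-\frac{e^{i(\lambda+\mu)x_j}}{(\lambda+\mu)^2}
\Big(\lambda^2a\nabla^2b-2\lambda\mu\,\nabla a\odot\nabla b+\mu^2b\nabla^2a\Big).
\end{equation}
\end{lemma}
\begin{proof}
Expand $(\lambda+\mu)^2$ and apply (\ref{ibp}) to the terms with
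$\lambda^2$ and $\mu^2$:
\begin{equation*}
\begin{split}
-(\lambda+\mu)^2\,\nabla U\odot\nabla V&\simeq
\lambda^2U\nabla^2V-2\lambda\mu\,\nabla U\odot\nabla V+\mu^2V\nabla^2U\\
&=\nabla_y^2\big(U(x-\mu y)\,V(x+\lambda y)\big)\big|_{y=0}.
\end{split}
\end{equation*}
The last product equals $e^{i(\lambda+\mu)x_j}a(x-\mu y)\,b(x+\lambda y)$.
Its phase does not depend on $y$, so both derivatives fall on $a$ and $b$.
\end{proof}

\section{A proof of Theorem \ref{th_torus}}\label{sec_torus}

In this section the constants $C$ depend only on $k$ and $\alpha$. In
particular, they are independent of $\sigma$ and of the indices $m,n$.

\medskip

{\bf 1. (The parameters)} Let $s=2\alpha$ and let $q$ be the least integer
with $q\alpha\geq p+6$. The frequencies and the sizes of the squared
amplitudes are:
$$\lambda_n=\Lambda\sigma^n,\qquad\delta_n=\sigma^{-sn}\qquad
\mbox{for }\;n\geq1,\quad\mbox{where }\;\Lambda=\sigma^q.$$
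The norm $\|\cdot\|_*$ is taken with these $s$ and $\Lambda$. Since
$\delta_m^{1/2}\lambda_m=\Lambda\sigma^{(1-\alpha)m}$ and $\alpha<1$:
\begin{equation}\label{geom}
\sum_{m<n}\delta_m^{1/2}\lambda_m\leq C\sigma^{\alpha-1}\delta_n^{1/2}\lambda_n.
\end{equation}
Put $K=\sigma^{1-3\alpha}$ if $k=1$ and $K=\sigma$ if $k\geq2$, and define:
$$\kappa=\frac{\sigma^{-s}}{K},\qquad\rho=\kappa^2\log^2\sigma,\qquad
\tau=\rho K^s\sigma^{2s}=K^{s-2}\log^2\sigma.$$
By (\ref{range}), $K$ is a positive power of $\sigma$ and $s<2$, so
$\tau\to0$ as $\sigma\to\infty$. Note that $\kappa=\sigma^{\alpha-1}$ when
$k=1$. In all cases $\sigma^{-6}\leq\kappa^2\leq1$, so (\ref{assu}) and the
choice of $q$ give:
\begin{equation}\label{data}
\|D\|_*\leq2\kappa^2,\qquad\|v\|_4\leq\kappa^2\Lambda.
\end{equation}

We measure the $n$-th amplitude in the following norm on $\C^4(\T^2)$,
where $I$ is a multiindex:
$$N_n(f)=\sum_{|I|\leq4}\frac{\|\partial^If\|_0}{I!\;\kappa^{\min\{|I|,2\}}\,\lambda_n^{|I|}}.$$
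Clearly $N_n(1)=1$ and $N_{n+1}\leq N_n$. Leibniz's rule and the
subadditivity of $j\mapsto\min\{j,2\}$ yield $N_n(fg)\leq N_n(f)N_n(g)$.
Hence, by the binomial series:
\begin{equation}\label{sqrt}
N_n(f)\leq\frac12\quad\mbox{ implies }\quad N_n\big(\sqrt{1+f}\big)\leq2.
\end{equation}

\medskip

{\bf 2. (Splitting the unknown)} The unknown is an element $\phi$ of:
$$\mathcal{K}=\big\{\phi\in\C^0(\T^2,\R);\;\|\phi\|_*\leq\rho\big\}.$$
Let $S_n=P_{t_n}$ with $t_n=(K/\lambda_n)^2$ for $n\geq1$, let
$S_0=S_{-1}=0$, and set $\phi_n=(S_n-S_{n-2})\phi$. The following two series
telescope and converge uniformly:
\begin{equation}\label{tele}
\sum_{n\;\mathrm{odd}}\phi_n=\phi,\qquad\sum_{n\;\mathrm{even}}\phi_n=\phi.
\end{equation}
Since $t_n^{s/2}[\phi]_s\leq\rho K^s\delta_n$, Lemma \ref{lem_holder} (i) gives:
\begin{equation*}
\begin{split}
&\|\phi_n\|_0\leq C\rho K^s\delta_{n-2}=C\tau\delta_n\qquad\mbox{for }\;n\geq3,\\
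&\|\nabla^j\phi_n\|_0\leq C\rho K^s\delta_n(\lambda_n/K)^j
\leq C\tau\delta_n\kappa^2\lambda_n^j\qquad\mbox{for }\;n\geq1,\;\;j=2,3,4.
\end{split}
\end{equation*}
For $n=1,2$ we have $\|\phi_n\|_0\leq\rho\leq\tau\delta_n$ directly. The
inequality $\|\nabla f\|_0^2\leq C\|f\|_0\|\nabla^2f\|_0$ takes care of the
first derivatives, and we obtain:
\begin{equation}\label{phin}
N_n(\phi_n)\leq C\tau\delta_n\qquad\mbox{for all }\;n\geq1.
\end{equation}

\medskip

{\bf 3. (The waves)} Let $\eta_n=e_1$ for odd $n$ and $\eta_n=e_2$ for even
$n$, and write $\theta_n=\lambda_n\langle x,\eta_n\rangle$. Define:
\begin{equation}\label{def_u}
a_n=(\delta_n+\phi_n-g_n)^{1/2},\qquad u_n=\frac{2a_n}{\lambda_n}\cos\theta_n.
\end{equation}
If $k\geq2$, we take $g_n=0$ for all $n$. If $k=1$, we take $g_1=0$ and, recursively:
\begin{equation}\label{def_g}
g_{n+1}=u_n\sum_{m<n,\;n-m\;\mathrm{odd}}\lambda_m^2u_m.
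\end{equation}
We claim that for large $\sigma$ and all $n$, the function $a_n$ is well
defined and smooth, with:
\begin{equation}\label{amp}
N_n(a_n)\leq2\delta_n^{1/2}.
\end{equation}
By (\ref{sqrt}) and (\ref{phin}), this holds whenever
$N_n(g_n)\leq\delta_n/4$. That settles $k\geq2$, and also $n=1$. Let $k=1$
and assume (\ref{amp}) up to the index $n$. For $m\leq n$ we have
$\lambda_m\leq\kappa\lambda_{n+1}$, because $\kappa\sigma=\sigma^\alpha\geq1$.
Thus $N_{n+1}(\cos\theta_m)\leq3$ and
$N_{n+1}(u_m)\leq12\,\delta_m^{1/2}/\lambda_m$. Then (\ref{geom}) yields:
$$N_{n+1}(g_{n+1})\leq C\sigma^{\alpha-1}\delta_n=C\sigma^{3\alpha-1}\delta_{n+1}
\leq\frac{\delta_{n+1}}{4}$$
for large $\sigma$, since $\alpha<1/3$. This proves the claim.

We shall use (\ref{amp}) in the following form:
\begin{equation}\label{amp2}
|\nabla^ja_m|_{\lambda_n}\leq C\delta_m^{1/2}(\kappa\lambda_m)^j,\qquad
|e^{\pm i\theta_m}|_{\lambda_n}\leq3\qquad\mbox{for }\;m\leq n,\;\;j=0,1,2.
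\end{equation}
In particular $|u_n|_{\lambda_n}\leq C\delta_n^{1/2}/\lambda_n$ and
$|\nabla u_n|_{\lambda_n}\leq C\delta_n^{1/2}=C\sigma^{-\alpha n}$. Let
$\zeta_n=1$ if $k=1$, and $\zeta_n=\eta_n\in\R^2\subset\R^k$ if $k\geq2$. The series:
$$u=\sum_{n\geq1}u_n\zeta_n$$
converges absolutely in $\C^1$, with $\|u\|_0\leq C/\Lambda\leq C\sigma^{-p-1}$
and $\|\nabla u\|_0\leq C\sigma^{-\alpha}$. Lemma \ref{lem_holder} (iii), applied
to $\nabla u_n$ with the exponent $\alpha$, shows that $u\in\C^{1,\alpha}$.
It remains to choose $\phi$ so that (\ref{goal}) holds.

\medskip

{\bf 4. (The error)} We have
$\frac12(\nabla u)^T\nabla u-\sum_ju^j\nabla^2v^j=\sum_nH_n$, where:
$$H_n=\frac12\nabla u_n\otimes\nabla u_n
+\sum_{m<n}\langle\zeta_n,\zeta_m\rangle\,\nabla u_n\odot\nabla u_m
-u_n\nabla^2\langle v,\zeta_n\rangle.$$
We will show that:
\begin{equation}\label{err}
H_n\simeq a_n^2\,\eta_n\otimes\eta_n+g_{n+1}\,\eta_{n+1}\otimes\eta_{n+1}+\mathcal{E}_n,
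\qquad|\mathcal{E}_n|_{\lambda_n}\leq C\kappa^2\delta_n,
\end{equation}
where $\mathcal{E}_n$ is the sum of the explicit remainders in (a)--(d)
below. Put $U_n=a_ne^{i\theta_n}/\lambda_n$. Then $u_n=U_n+\bar U_n$, and:
\begin{equation*}
\begin{split}
&\frac12\nabla u_n\otimes\nabla u_n=\nabla U_n\odot\nabla\bar U_n
+\mathrm{Re}\big(\nabla U_n\odot\nabla U_n\big),\\
&\nabla u_n\odot\nabla u_m=2\,\mathrm{Re}\big(\nabla U_n\odot\nabla U_m
+\nabla U_n\odot\nabla\bar U_m\big).
\end{split}
\end{equation*}

\smallskip

\noindent (a) \emph{The resonant term.} From
$\nabla U_n=e^{i\theta_n}(ia_n\eta_n+\nabla a_n/\lambda_n)$ we get:
$$\nabla U_n\odot\nabla\bar U_n=a_n^2\,\eta_n\otimes\eta_n
+\lambda_n^{-2}\,\nabla a_n\otimes\nabla a_n.$$
By (\ref{amp2}), the last term has $|\cdot|_{\lambda_n}$ norm at most $C\kappa^2\delta_n$.

\smallskip

\noindent (b) \emph{Parallel waves.} Let $n-m$ be even, and let $V=U_m$
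with $m\leq n$, or $V=\bar U_m$ with $m<n$. Apply Lemma \ref{lem_waves} to
$\nabla U_n\odot\nabla V$, with $a=a_n/\lambda_n$, $b=a_m/\lambda_m$,
$\lambda=\lambda_n$ and $\mu=\pm\lambda_m$. Then $\lambda+\mu\geq\lambda_n/2$,
and by (\ref{amp2}) each of the three terms on the right of (\ref{waves})
has $|\cdot|_{\lambda_n}$ norm at most:
$$\frac{C}{\lambda_n^2}\cdot\frac{\delta_n^{1/2}\delta_m^{1/2}}{\lambda_n\lambda_m}
\cdot\kappa^2\lambda_n^2\lambda_m^2
=C\kappa^2\,\frac{\delta_n^{1/2}}{\lambda_n}\,\delta_m^{1/2}\lambda_m.$$
By (\ref{geom}), the sum over $m\leq n$ is at most $C\kappa^2\delta_n$.

\smallskip

\noindent (c) \emph{Perpendicular waves.} Let $m<n$ with $n-m$ odd, so that
$\eta_m=\eta_{n+1}$. If $k\geq2$, then $\langle\zeta_n,\zeta_m\rangle=0$ and
these terms are absent. If $k=1$, write:
$$\nabla^2u_m=-\lambda_m^2u_m\,\eta_m\otimes\eta_m+R_m,\qquad
R_m=-4\sin\theta_m\,\nabla a_m\odot\eta_m+\frac{2\cos\theta_m}{\lambda_m}\nabla^2a_m.$$
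Summing over such $m$ and using (\ref{ibp}) and (\ref{def_g}), we find:
$$\sum_m\nabla u_n\odot\nabla u_m\simeq-u_n\sum_m\nabla^2u_m
=g_{n+1}\,\eta_{n+1}\otimes\eta_{n+1}-u_n\sum_mR_m.$$
By (\ref{amp2}), $|R_m|_{\lambda_n}\leq C\kappa\delta_m^{1/2}\lambda_m$. So by
(\ref{geom}), the last term has $|\cdot|_{\lambda_n}$ norm at most
$C\kappa\sigma^{\alpha-1}\delta_n=C\kappa^2\delta_n$.

\smallskip

\noindent (d) \emph{The background.} By (\ref{data}):
$$\big|u_n\nabla^2\langle v,\zeta_n\rangle\big|_{\lambda_n}
\leq C\kappa^2\delta_n^{1/2}\frac{\Lambda}{\lambda_n}
=C\kappa^2\sigma^{-(1+\alpha)n}\leq C\kappa^2\delta_n.$$

\smallskip

\noindent This proves (\ref{err}). We now sum it over $n$; all series
converge uniformly. We have $a_n^2+g_n=\delta_n+\phi_n$. The matrix
$\sum_n\delta_n\eta_n\otimes\eta_n$ is constant, and
$\sum_n\phi_n\eta_n\otimes\eta_n=\phi\,\Id_2$ by (\ref{tele}). Putting
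$\mathcal{E}(\phi)=\sum_n\mathcal{E}_n$ and using Lemma \ref{lem_holder} (iii),
we arrive at:
\begin{equation}\label{total}
\frac12(\nabla u)^T\nabla u-\sum_{j=1}^ku^j\nabla^2v^j\simeq\phi\,\Id_2+\mathcal{E}(\phi),
\qquad\|\mathcal{E}(\phi)\|_*\leq C\kappa^2.
\end{equation}

\medskip

{\bf 5. (The fixed point)} Define $\Phi(\phi)=T\big(D-\mathcal{E}(\phi)\big)$.
By Lemma \ref{lem_holder} (ii), (\ref{data}) and (\ref{total}):
$$\|\Phi(\phi)\|_*\leq C\kappa^2\log\Lambda=Cq\,\kappa^2\log\sigma\leq\rho$$
for large $\sigma$. Thus $\Phi$ maps $\mathcal{K}$ into itself. The set
$\mathcal{K}$ is nonempty, convex, closed and bounded in $\C^0(\T^2)$. It is
equicontinuous, because $P_t\phi\to\phi$ uniformly over $\mathcal{K}$ and
each set $P_t\mathcal{K}$ is bounded in $\C^1$. Hence $\mathcal{K}$ is compact.

The map $\Phi$ is continuous in the uniform topology. Indeed,
$\phi\mapsto\phi_n$ is continuous from $\C^0$ to $\C^4$, and by induction on
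$n$ so is $\phi\mapsto a_n$. Each $\mathcal{E}_n$ is therefore a continuous
function of $\phi$ with values in $\C^0$, and so is $\mathcal{E}$, by the
summable bound in (\ref{err}). It follows that each Fourier coefficient of
$\Phi(\phi)$ is continuous in $\phi$. Since the values of $\Phi$ lie in the
compact set $\mathcal{K}$, this gives continuity of $\Phi$.

By Schauder's theorem \cite[Theorem 11.1]{GT}, a continuous map of a
nonempty compact convex subset of a Banach space into itself has a fixed
point. For $\phi=\Phi(\phi)$, Lemma \ref{lem_sym} (i) gives
$\phi\,\Id_2\simeq D-\mathcal{E}(\phi)$, and (\ref{total}) becomes
(\ref{goal}). \qed

\section{A proof of Theorem \ref{th_main}}\label{sec_final}

We first bring the data into the range (\ref{assu}). This is the classical
Nash-Kuiper construction in the form of \cite{LP}, and we only need to
observe that its cost is polynomial. The constants $C$ may now depend on
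all the data, but not on the large integer $\sigma$. A smooth field
depending on $\sigma$ is called \emph{polynomially bounded} if each of its
$\C^m$ norms is bounded by some power of $\sigma$, for all large $\sigma$.

\medskip

{\bf 1. (Decomposing the defect)} The system (\ref{VK}) is invariant under
replacing $v,w,A$ by $v(rx)/r$, $w(rx)/r$, $A(rx)$, so we may assume that
$\bar\omega\subset Q=(-\pi,\pi)^2$. After multiplying by a cut-off, $v,w,A$
have compact supports in $Q$. After mollifying, $v$ and $w$ are smooth. This
changes them arbitrarily little in $\C^1(\bar\omega)$, so $\mathcal{D}$
remains positive definite on $\bar\omega$. Fields with compact support in $Q$
will be regarded as fields on $\T^2$.

Every positive definite matrix $M$ is a sum of three matrices
$\xi\otimes\xi$ that form a basis of $\R^{2\times2}_\sym$: take
$\xi=(2M/3)^{1/2}(\cos\frac{l\pi}{3},\sin\frac{l\pi}{3})$ for $l=0,1,2$. Hence
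$\bar\omega$ is covered by finitely many balls $B\subset Q$, on each of which
the coordinates of $\mathcal{D}$ in one such basis exceed $1/2$. Choose
$\chi_B\in\C_c^\infty(B)$ such that $\chi=\sum_B\chi_B^2$ equals $1$ on $\bar\omega$.

Let $\mathcal{D}'=P_t\mathcal{D}$ with $t=\sigma^{-7/\alpha}$. Since
$2\alpha\leq\beta$, Lemma \ref{lem_holder} (i) gives
$\|\mathcal{D}-\mathcal{D}'\|_0\leq C\sigma^{-7}$. For large $\sigma$, the
coordinates of $\mathcal{D}'$ on each $B$ exceed $1/4$. Multiplying their
square roots by $\chi_B$, we get $c_j\in\C_c^\infty(Q)$ with:
$$\chi\mathcal{D}'=\sum_{j=1}^Jc_j^2\,\xi_j\otimes\xi_j.$$
The number $J$ and the vectors $\xi_j$ do not depend on $\sigma$. By
(\ref{heat}), the fields $\mathcal{D}'$ and $c_j$ are polynomially bounded.

\medskip

{\bf 2. (Making the defect small)} Set $(v_0,w_0)=(v,w)$. For $j=1,\ldots,J$,
put $\vartheta_j=\mu_j\langle x,\xi_j\rangle$ and
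$\psi_j=\frac{2c_j}{\mu_j}\cos\vartheta_j$, and define:
$$v_j=v_{j-1}+\psi_je_1,\qquad
w_j=w_{j-1}-\psi_j\nabla v_{j-1}^1+\frac{c_j^2}{2\mu_j}\sin(2\vartheta_j)\,\xi_j.$$
Differentiating, and using $2\sin^2\vartheta+\cos2\vartheta=1$, we see that
this step increases the left hand side of (\ref{VK}) by
$c_j^2\,\xi_j\otimes\xi_j+\mathcal{R}_j$, where:
$$\mathcal{R}_j=-\psi_j\nabla^2v_{j-1}^1
-\frac{c_j}{\mu_j}\sin(2\vartheta_j)\,\nabla c_j\odot\xi_j
+\frac{2\cos^2\vartheta_j}{\mu_j^2}\,\nabla c_j\otimes\nabla c_j.$$
If $v_{j-1}$ and $w_{j-1}$ are polynomially bounded, then taking for $\mu_j$ a
high enough fixed power of $\sigma$ ensures that:
$$\|v_j-v_{j-1}\|_0+\|w_j-w_{j-1}\|_0+\|\mathcal{R}_j\|_0\leq\sigma^{-7},$$
while $v_j,w_j,\mathcal{R}_j$ are again polynomially bounded. After $J$ steps,
the defect of $(v_J,w_J)$ agrees on $\bar\omega$ with:
$$D=\chi(\mathcal{D}-\mathcal{D}')-\sum_{j=1}^J\mathcal{R}_j.$$
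We have $\|D\|_0\leq C\sigma^{-7}$, and $D$ is the sum of the fixed field
$\chi\mathcal{D}\in\C^\beta$ and a polynomially bounded field. Therefore $v_J$ and
$D$ satisfy (\ref{assu}) for all large $\sigma$, with some $p$ independent of $\sigma$.

\medskip

{\bf 3. (Conclusion)} Let $u$ be given by Theorem \ref{th_torus} applied to
$v_J$ and $D$. The field:
$$F=D-\frac12(\nabla u)^T\nabla u+\sum_{j=1}^ku^j\nabla^2v_J^j$$
belongs to $\C^{0,\alpha}$, and it satisfies $F\simeq0$ and
$\|F\|_0\leq C(\sigma^{-2\alpha}+\sigma^{-1})$. Write $F=\sym\nabla z$ as in
Lemma \ref{lem_sym} (ii), and set:
$$\tilde v=v_J+u,\qquad\tilde w=w_J-\sum_{j=1}^ku^j\nabla v_J^j+z.$$
Both fields are of class $\C^{1,\alpha}(\bar\omega)$. The terms
$\nabla u^j\odot\nabla v_J^j$ cancel, so on $\bar\omega$:
$$\frac12(\nabla\tilde v)^T\nabla\tilde v+\sym\nabla\tilde w
=(A-D)+\frac12(\nabla u)^T\nabla u-\sum_{j=1}^ku^j\nabla^2v_J^j+F=A.$$
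Finally, $\|\tilde v-v\|_0+\|\tilde w-w\|_0\leq C(\sigma^{-2\alpha}+\sigma^{-1})$ on
$\bar\omega$, which is as small as we wish for large $\sigma$. \qed

\medskip

\noindent{\bf Proof of Corollary \ref{cor_MA}.} It suffices to approximate a
smooth $v$. Let $\psi$ be the Newtonian potential of $f$ extended by zero.
Then $\Delta\psi=f$ in $\omega$, and $\psi\in\C^\beta(\bar\omega)$ for every
$\beta<2$. For a large constant $M$, Theorem \ref{th_main} applies to $v$,
$w=0$ and $A=(M-\psi)\Id_2$ with $\beta=2\alpha$. Since $-\cc A=f$, the
resulting $\tilde v$ is a weak solution to (\ref{MA}). \qed

\end{document}
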